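\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathfrak X}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\title{A Short Proof of the Completeness\\ of Groups of Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be $\R^d$ or a closed $d$-manifold and let $s>d/2+1$. Bruveris and Vialard proved that a smooth, strong, right-invariant metric makes the Sobolev diffeomorphism group $\D^s(M)$ geodesically and metrically complete, with a minimizing geodesic between any two points of a component. We give a short proof of their theorem that uses no flows of vector fields, no estimates for composition and no spaces of paths. The squared distance from the identity is convex in a chart, so small geodesic balls are compact for locally uniform convergence, and composition preserves this convergence. We also give a short proof that the group generated by $H^s$ vector fields in diffeomorphic image matching is the identity component of $\D^s(\R^d)$.
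\end{abstract}

\section{Introduction}

Right-invariant metrics on diffeomorphism groups have been studied since Arnold \cite{Arn66} interpreted the motion of an ideal fluid as a geodesic. Ebin and Marsden \cite{EM70} gave this picture an analytic basis by working on the Hilbert manifolds $\D^s(M)$ of Sobolev diffeomorphisms. Metrics of higher order later became a tool in image matching, where the geodesic distance measures the cost of a deformation \cite{Tro98, BMTY05}. There one needs to know that this cost is attained by a geodesic.

\subsection*{Strong Sobolev metrics}
When the order of the metric equals the regularity $s$ of the group, the metric is strong: it induces the topology of each tangent space. The local theory of a smooth strong metric is the same as in finite dimensions, but the global theory is not. On a complete Hilbert manifold two points need not be joined by a minimizing geodesic \cite{Gro65}, or by any geodesic \cite{Atk75}, although a generic pair is \cite{Eke78}. On $\D^s(M)$, Misio{\l}ek and Preston \cite[Thm.~9.1]{MP10} obtained minimizing geodesics for an open and dense set of endpoints.

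\subsection*{Completeness}
The full result is due to Bruveris and Vialard \cite{BV17}. We write $\D^s(M)_0$ for the component of the identity and $\dist^s$ for the geodesic distance.

\begin{theorem*}[Bruveris--Vialard]
Suppose that $M$ is $\R^d$ or a closed $d$-manifold, that $s>d/2+1$ is real, and that $G^s$ is a smooth right-invariant Sobolev metric of order $s$ on $\D^s(M)$. Then
\begin{enumerate}
\item every geodesic of $G^s$ extends to all of $\R$;
\item the distance $\dist^s$ on $\D^s(M)_0$ is complete;
\item there is a minimizing geodesic between any two points of $\D^s(M)_0$.
\end{enumerate}
\end{theorem*}

The purpose of this paper is to give a simpler proof under the same hypotheses. The main step, Lem.~\ref{lem:compact}, is the following observation. In any chart, the function $\dist^s(\Id,\cdot)^2$ is smooth near the identity and has a positive definite Hessian there. Small geodesic balls are therefore convex subsets of the model space, hence weakly compact. In the standard chart weak convergence implies locally uniform convergence of the diffeomorphisms, and composition is continuous for locally uniform convergence.

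To find a minimizing geodesic from $\Id$ to $\ph$, we cut almost minimizing paths into a fixed number $N$ of short arcs. This gives factorizations
\[
\ph=\psi^N_n\circ\dots\circ\psi^1_n
\]
with all factors in one small ball. We pass to the limit in each factor and join the limits by radial geodesics. The argument is the same for $\R^d$ and for closed manifolds, and for integer and non-integer $s$.

\subsection*{Earlier proofs}
The proof in \cite{BV17} works with velocity fields. It first shows that a vector field in $L^1([0,1],H^s)$ has a flow in $\D^s(\R^d)$, depending continuously on the field, and transfers this result to closed manifolds through special atlases. It then shows that prescribing the endpoint of the flow is a weakly closed constraint on $L^2([0,1],H^s)$. The minimizer is found by the direct method, and its regularity comes from the calculus of variations on the manifold of $H^1$-paths.

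The first two statements are now known to be consequences of right-invariance alone. See \cite[Lem.~5.2]{GR15} for (1), and the work of Bauer, Harms and Michor on half-Lie groups \cite[Sect.~7]{BHM25} for (1) and (2). The difficulty lies in (3). For this statement \cite{BHM25} assumes in addition that $L^2$ velocities can be integrated and that the endpoint constraint is weakly closed; for $\D^s(M)$ these are the results of \cite{BV17} just described. The criterion of Bauer, Maor and Wirth \cite[Thm.~2.1]{BMW25}, applied in \cite{Mai26} to conformal changes of metric, assumes instead that the path energy is weakly lower semicontinuous. Our proof needs none of these properties.

Its ingredients are classical. The convexity of small balls in a chart is an instance of Polyak's principle that a regular $C^{1,1}$ map between Hilbert spaces sends small balls to convex sets \cite{Pol01}; we include the short proof in the case we need. Passing from compact small balls to shortest paths is the idea behind the Hopf--Rinow theorem for length spaces \cite[Prop.~I.3.7]{BH99}. Compactness of small normal neighbourhoods in a weaker topology was recently proved by Drivas, Heslin and Misio{\l}ek \cite{DHM26} for the $L^2$-metric on volume-preserving diffeomorphisms of the torus. In their setting these neighbourhoods are not metric balls, and the outcome is a criterion for the existence of minimizers. What appears to be new here is the combination of convexity in a chart with the continuity of composition.

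\subsection*{Applications to image matching}
A second theorem of \cite{BV17} identifies Trouv\'e's group $\mathcal G_{H^s}$, generated by the flows of $H^s$ vector fields, with $\D^s(\R^d)_0$. In Sect.~\ref{sec:matching} we show that this too follows quickly from weak compactness. That section is not used in the proof of completeness, which occupies Sects.~\ref{sec:compact} and~\ref{sec:complete}. Sects.~\ref{sec:group} and~\ref{sec:metrics} list the standard facts on which the proof relies.

\section{The group $\D^s(M)$}
\label{sec:group}

Throughout, $(M,g)$ is Euclidean $\R^d$ or a closed Riemannian manifold of dimension $d$, and $s>d/2+1$. We denote by $\X^s(M)$ the Hilbert space of $H^s$ vector fields. By Sobolev's theorem it embeds continuously into the space $C^1_b$ of $C^1$ vector fields that are bounded together with their first derivatives. The group $\D^s(M)$ consists of the $C^1$-diffeomorphisms of class $H^s$; on $\R^d$ this means that $\ph-\Id\in H^s$.

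We use two basic facts about its differentiable structure \cite{EM70, IKT13}.
\begin{itemize}
\item[(D1)] $\D^s(M)$ is a smooth Hilbert manifold and a topological group, with $T_{\Id}\D^s(M)=\X^s(M)$. Each right translation $\ph\mapsto\ph\circ\psi$ is smooth, with derivative $X\mapsto X\circ\psi$.
\item[(D2)] The \emph{standard chart}
\[
\kappa(X)(x)=\exp^g_x\big(X(x)\big)
\]
maps a neighbourhood of $0\in\X^s(M)$ diffeomorphically onto a neighbourhood of $\Id\in\D^s(M)$. On $\R^d$ it is $\kappa(X)=\Id+X$.
\end{itemize}

A sequence of maps converges \emph{locally uniformly} if it converges uniformly on every compact subset of $M$.

\begin{lemma}
\label{lem:conv}
Locally uniform convergence has the following properties.
\begin{enumerate}
\item If $X_n\rightharpoonup X$ weakly in $\X^s(M)$, then $\kappa(X_n)\to\kappa(X)$ locally uniformly.
\item If continuous maps $\ph_n,\psi_n:M\to M$ converge locally uniformly to $\ph,\psi$, then $\ph_n\circ\psi_n\to\ph\circ\psi$ locally uniformly.
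\end{enumerate}
\end{lemma}

\begin{proof}
(1) Point evaluations are bounded linear maps on $\X^s(M)$, so $X_n\to X$ pointwise. The sequence is bounded in $C^1_b$, hence equicontinuous, and the convergence is locally uniform. It remains to apply $\exp^g$, which is uniformly continuous on compact subsets of $TM$.

(2) Let $A\subseteq M$ be compact. The sets $\psi_n(A)$ and $\psi(A)$ lie in one compact set $A'$. For $x\in A$ the Riemannian distance $d_g$ satisfies
\[
d_g\big(\ph_n(\psi_n(x)),\ph(\psi(x))\big)\le\sup_{y\in A'}d_g\big(\ph_n(y),\ph(y)\big)+d_g\big(\ph(\psi_n(x)),\ph(\psi(x))\big)\,.
\]
Both terms tend to $0$ uniformly in $x$, the second because $\ph$ is uniformly continuous on $A'$.
\end{proof}

\section{Riemannian metrics on $\D^s(M)$}
\label{sec:metrics}

\subsection{Strong metrics}
We work under the hypothesis of \cite{BV17}.
\begin{itemize}
\item[(H)] The inner product $\langle\cdot,\cdot\rangle_{H^s}$ induces the topology of $\X^s(M)$, and its right-invariant extension
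\[
G^s_\ph(X,Y)=\langle X\circ\ph^{-1},Y\circ\ph^{-1}\rangle_{H^s}
\]
is a smooth Riemannian metric on $\D^s(M)$.
\end{itemize}
For examples see \cite{EM70, MP10} when $s$ is an integer and \cite{BEK15} for fractional orders. The particular form of the inner product will play no role.

\subsection{Geodesic distance}
The distance $\dist^s(\ph,\psi)$ is the infimum of the lengths of piecewise smooth paths from $\ph$ to $\psi$. It is finite on $\D^s(M)_0$. Right translations are isometries, so they map geodesics to geodesics and
\begin{equation}
\label{eq:inv}
\dist^s(\ph,\psi)=\dist^s(\Id,\psi\circ\ph^{-1})\,.
\end{equation}
We write $\Exp$ for the exponential map of $G^s$ at the identity, and
\[
B_r=\{\ph\in\D^s(M)_0\,:\,\dist^s(\Id,\ph)\le r\}\,.
\]

The following local facts hold on every Hilbert manifold with a smooth strong metric, complete or not; see \cite[Ch.~VII, \S6 and Ch.~VIII, \S6]{Lan99} or \cite[Sects.~1.8--1.9]{Kli95}.
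\begin{itemize}
\item[(R1)] On each component, $\dist^s$ is a metric that induces the manifold topology.
\item[(R2)] There is $\rho>0$ such that $\Exp$ is a diffeomorphism from $\{\|u\|_{H^s}<\rho\}$ onto $\{\dist^s(\Id,\cdot)<\rho\}$, and $\dist^s(\Id,\Exp u)=\|u\|_{H^s}$ whenever $\|u\|_{H^s}<\rho$.
\item[(R3)] A piecewise smooth path of constant speed, whose length equals the distance between its endpoints, is a smooth geodesic.
\end{itemize}

\section{Compactness of small geodesic balls}
\label{sec:compact}

The next lemma takes the place of local compactness.

\begin{lemma}
\label{lem:compact}
Assume \textup{(H)}. There exists $\ep\in(0,\rho)$ such that every sequence $(\ph_n)$ in $B_\ep$ has a subsequence converging locally uniformly to some $\ph\in\D^s(M)_0$ with
\[
\dist^s(\Id,\ph)\le\liminf_{n\to\infty}\dist^s(\Id,\ph_n)\,.
\]
\end{lemma}

\begin{proof}
By (D2) and (R2), the map $h=\Exp^{-1}\circ\,\kappa$ is a diffeomorphism between neighbourhoods of $0\in\X^s(M)$ with $h(0)=0$. Hence the function
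\[
f(X)=\dist^s(\Id,\kappa(X))^2=\|h(X)\|_{H^s}^2
\]
is smooth near $0$. Since $Dh(0)$ is invertible, there is $c>0$ with
\[
D^2f(0)(Y,Y)=2\,\|Dh(0)Y\|_{H^s}^2\ge c\,\|Y\|_{H^s}^2\quad\text{for all }Y\in\X^s(M)\,.
\]
The Hessian $D^2f$ is continuous in the operator norm, so it is nonnegative on a closed ball $K\subset\X^s(M)$ of positive radius about $0$, contained in the domain of $h$. Thus $f$ is convex and continuous on $K$, and therefore weakly lower semicontinuous on $K$. By (R1) we can choose $\ep\in(0,\rho)$ with $B_\ep\subseteq\kappa(K)$.

Now write $\ph_n=\kappa(X_n)$ with $X_n\in K$. Closed balls in a Hilbert space are weakly sequentially compact. So there is a subsequence along which $f(X_n)$ tends to its lower limit and $X_n\rightharpoonup X\in K$. Set $\ph=\kappa(X)$. The subsequence converges locally uniformly to $\ph$ by Lem.~\ref{lem:conv}~(1), and $f(X)\le\liminf f(X_n)$ is the required inequality.
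\end{proof}

\section{Completeness of diffeomorphism groups}
\label{sec:complete}

Let $\ep$ be as in Lem.~\ref{lem:compact}. We begin with the existence of minimizing geodesics.

\begin{theorem}
\label{thm:min}
Under hypothesis \textup{(H)} there is a minimizing geodesic between any two points of $\D^s(M)_0$.
\end{theorem}

\begin{proof}
By right-invariance it suffices to join $\Id$ to a given $\ph\in\D^s(M)_0$. Set $\ell=\dist^s(\Id,\ph)$ and fix an integer $N>\ell/\ep$. Choose piecewise smooth paths from $\Id$ to $\ph$ with lengths $\ell_n\le N\ep$ and $\ell_n\to\ell$. Cut the $n$-th path into $N$ arcs of equal length, at the points $\Id=\ph_n^0,\ph_n^1,\dots,\ph_n^N=\ph$, and put $\psi_n^k=\ph_n^k\circ(\ph_n^{k-1})^{-1}$. Then, using \eqref{eq:inv},
\[
\ph=\psi_n^N\circ\dots\circ\psi_n^1\,,\qquad\dist^s(\Id,\psi_n^k)\le\ell_n/N\le\ep\,.
\]
Applying Lem.~\ref{lem:compact} $N$ times, we find a subsequence along which each factor $\psi_n^k$ converges locally uniformly to some $\psi^k\in B_{\ell/N}$. By Lem.~\ref{lem:conv}~(2),
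\[
\ph=\psi^N\circ\dots\circ\psi^1\,.
\]
Since $\ell/N<\rho$, (R2) gives $\psi^k=\Exp(u^k)$ with $\|u^k\|_{H^s}\le\ell/N$. Traverse the geodesic arcs
\[
[0,1]\ni t\mapsto\Exp(tu^k)\circ\psi^{k-1}\circ\dots\circ\psi^1\,,\qquad k=1,\dots,N\,,
\]
one after the other. The resulting path joins $\Id$ to $\ph$ and has length $\sum_k\|u^k\|_{H^s}\le\ell$. No such path is shorter than $\ell$, so the length equals $\ell$ and $\|u^k\|_{H^s}=\ell/N$ for every $k$. The path thus has constant speed, and by (R3) it is a minimizing geodesic.
\end{proof}

Metric completeness follows from the same lemma.

\begin{theorem}
\label{thm:metric}
Under hypothesis \textup{(H)} the distance $\dist^s$ on $\D^s(M)_0$ is complete.
\end{theorem}

\begin{proof}
Let $(\ph_n)$ be a Cauchy sequence. After discarding finitely many terms and applying a right translation, we may assume that $\ph_1=\Id$ and that $\dist^s(\ph_n,\ph_m)\le\ep$ for all $n,m$. By Lem.~\ref{lem:compact} a subsequence $\ph_{m_j}$ converges locally uniformly to some $\ph\in\D^s(M)_0$. For fixed $n$, the maps $\ph_{m_j}\circ\ph_n^{-1}$ lie in $B_\ep$ and converge locally uniformly to $\ph\circ\ph_n^{-1}$. The lemma and \eqref{eq:inv} then give
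\[
\dist^s(\ph_n,\ph)\le\liminf_{j\to\infty}\dist^s(\ph_n,\ph_{m_j})\,,
\]
and the right-hand side tends to $0$ as $n\to\infty$.
\end{proof}

\begin{corollary}
\label{cor:main}
Under hypothesis \textup{(H)} all three statements of the theorem in the introduction hold.
\end{corollary}

\begin{proof}
Statements (2) and (3) are Thms.~\ref{thm:metric} and~\ref{thm:min}. For (1) we use the usual homogeneity argument. If $X$ is a unit tangent vector at any $\ph\in\D^s(M)$, then $t\mapsto\Exp(tX\circ\ph^{-1})\circ\ph$ is a geodesic with initial velocity $X$, defined for $|t|<\rho$. So a unit speed geodesic can be continued for time $\rho$ in both directions from each of its points, and its maximal domain is $\R$.
\end{proof}

This finishes the proof of the main theorem. We add two remarks on the scope of the argument.

\begin{remark}
The proofs apply to any Hilbert half-Lie group with a smooth, strong, right-invariant metric, provided that it has a second Hausdorff topology satisfying Lem.~\ref{lem:conv}. That is, multiplication must be sequentially continuous in this topology, and some chart $\kappa$ at the identity must send weakly convergent sequences in a small closed ball to convergent sequences.

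Some condition of this kind is necessary. Let $e_0,e_1,\dots$ be the standard basis of $\ell^2$, and let $\Gamma$ be the discrete subgroup generated by the vectors $e_0+(1+\frac1n)e_n$, $n\ge1$. For finitely supported integers $k_n$, the squared distance from $2e_0$ to the corresponding element of $\Gamma$ is
\[
\Big(2-\sum k_n\Big)^2+\sum k_n^2\big(1+\tfrac1n\big)^2\,.
\]
This is always greater than $2$, and its infimum is $2$. So in the flat Lie group $\ell^2/\Gamma$ no minimizing geodesic joins $0$ to the class of $2e_0$.
\end{remark}

\begin{remark}
Let $M$ be closed and let $\mathcal C$ be the subgroup $\D^s_\mu(M)$ or $\D^s_\omega(M)$ preserving a volume form or a symplectic form. It is a Hilbert submanifold \cite{EM70} and is closed in $\D^s(M)$ under $C^1$-convergence. Cor.~\ref{cor:main} holds for $\mathcal C$ with its own geodesic distance. Only Lem.~\ref{lem:compact} needs to be checked.

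Let $P$ be the orthogonal projection of $\X^s(M)$ onto $T_{\Id}\mathcal C$. For a small closed ball $K'\subset\X^s(M)$ about $0$, the map $\chi=P\circ\kappa^{-1}$ is a chart of $\mathcal C$ on a neighbourhood of $\mathcal C\cap\kappa(K')$. As before, the squared distance from $\Id$ is convex in this chart on a closed ball $K\subset T_{\Id}\mathcal C$. Choose $\ep$ so that the $\ep$-ball of $\mathcal C$ lies in $\kappa(K')\cap\chi^{-1}(K)$. For a sequence $\ph_n=\kappa(X_n)$ in this ball, pass to a subsequence with $X_n\rightharpoonup X\in K'$. The embedding $H^s\hookrightarrow C^1$ is compact, so $\ph_n\to\ph=\kappa(X)$ in $C^1$ and $\ph\in\mathcal C$. Moreover $\chi(\ph_n)=PX_n\rightharpoonup PX=\chi(\ph)$, and the inequality for the distances follows from convexity.
\end{remark}

\section{Applications to diffeomorphic image matching}
\label{sec:matching}

\subsection{The group generated by Sobolev vector fields}
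In this section $M=\R^d$, and hypothesis (H) is not needed. Let $u\in L^1([0,1],\X^s(\R^d))$. Since $\X^s(\R^d)\hookrightarrow C^1_b$, for every $x\in\R^d$ the equation
\[
\ph(t,x)=x+\int_0^tu(\tau,\ph(\tau,x))\ud\tau
\]
has a unique continuous solution \cite[Sect.~8.2]{You10}. We call $\ph$ the \emph{flow} of $u$. Trouv\'e's group $\mathcal G_{H^s}$ is the set of all maps $\ph(1,\cdot)$ obtained in this way. It is closed under composition, as one sees by concatenating vector fields.

\subsection{Equivalence of groups}
The following result is also from \cite{BV17}. We prove it by combining weak compactness with the delayed approximations that are classical in the theory of ordinary differential equations \cite[Ch.~2]{CL55}. We do not reprove the further result of \cite{BV17} that the flow depends continuously on $u$, which is not needed for either theorem.

\begin{theorem}
Let $s>d/2+1$. The flow of every $u\in L^1([0,1],\X^s(\R^d))$ is a continuous curve in $\D^s(\R^d)$, and $\mathcal G_{H^s}=\D^s(\R^d)_0$.
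\end{theorem}

\begin{proof}
The map $(X,\psi)\mapsto X\circ\psi$ is linear in $X$ and equals $(\Id+X)\circ\psi-\psi$. By (D1) it is therefore continuous from $\X^s\times\D^s$ to $\X^s$. Continuity at $(0,\Id)$ gives $\delta,C>0$ such that
\[
\|\psi-\Id\|_{H^s}\le\delta\quad\Longrightarrow\quad\psi\in\D^s(\R^d)\ \text{ and }\ \|X\circ\psi\|_{H^s}\le C\|X\|_{H^s}\ \text{ for all }X\,.
\]
Flows over consecutive time intervals compose, so after subdividing $[0,1]$ we may assume that $C\|u\|_{L^1}\le\delta$.

Put $\ph_n(t)=\Id$ for $t\le0$. For $t\in[0,1]$ define, successively on intervals of length $1/n$,
\[
\ph_n(t)=\Id+\int_0^tu(\tau)\circ\ph_n(\tau-\tfrac1n)\ud\tau\,.
\]
By induction over these intervals, the integrand is measurable with $H^s$-norm at most $C\|u(\tau)\|_{H^s}$, and $\|\ph_n(t)-\Id\|_{H^s}\le\delta$. Thus the integral exists in $H^s$, and
\begin{equation}
\label{eq:modulus}
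\|\ph_n(t)-\ph_n(t')\|_{H^s}\le C\int_{t'}^t\|u(\tau)\|_{H^s}\ud\tau\qquad(0\le t'\le t\le1)\,.
\end{equation}
In particular $\omega_n=\sup_t\|\ph_n(t)-\ph_n(t-\frac1n)\|_\infty$ tends to $0$. Let $\ph$ be the flow of $u$, fix $x$, and set $a_n(t)=|\ph_n(t,x)-\ph(t,x)|$. Then
\[
a_n(t)\le\int_0^t\|Du(\tau)\|_\infty\big(a_n(\tau)+\omega_n\big)\ud\tau\,,
\]
and Gronwall's inequality gives $a_n(t)\to0$. By weak compactness, closed balls of $H^s$ are closed under pointwise limits of sequences. Hence \eqref{eq:modulus} holds with $\ph$ in place of $\ph_n$. So $\ph$ is a continuous curve in $\Id+H^s$ with $\|\ph(t)-\Id\|_{H^s}\le\delta$. This proves the first claim and the inclusion $\mathcal G_{H^s}\subseteq\D^s(\R^d)_0$.

For the reverse inclusion we follow \cite{BV17}. If $\|\psi-\Id\|_{H^s}\le\delta$, the segment $\ph(t)=\Id+t(\psi-\Id)$ is the flow of $u(t)=(\psi-\Id)\circ\ph(t)^{-1}$, which is a continuous curve in $\X^s(\R^d)$. Hence $\mathcal G_{H^s}$ contains a neighbourhood of $\Id$. Every element of the connected topological group $\D^s(\R^d)_0$ is a finite product of elements of this neighbourhood.
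\end{proof}

\begin{thebibliography}{BMTY05}

\bibitem[Arn66]{Arn66}
V.~I. Arnold, \emph{Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits}, Ann. Inst. Fourier 16 (1966), 319--361.

\bibitem[Atk75]{Atk75}
C.~J. Atkin, \emph{The Hopf--Rinow theorem is false in infinite dimensions}, Bull. London Math. Soc. 7 (1975), 261--266.

\bibitem[BEK15]{BEK15}
M.~Bauer, J.~Escher and B.~Kolev, \emph{Local and global well-posedness of the fractional order EPDiff equation on $\R^d$}, J. Differential Equations 258 (2015), 2010--2053.

\bibitem[BH99]{BH99}
M.~R. Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem[BHM25]{BHM25}
M.~Bauer, P.~Harms and P.~W. Michor, \emph{Regularity and completeness of half-Lie groups}, J. Eur. Math. Soc. (2025), DOI 10.4171/JEMS/1587.

\bibitem[BMTY05]{BMTY05}
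M.~F. Beg, M.~I. Miller, A.~Trouv\'e and L.~Younes, \emph{Computing large deformation metric mappings via geodesic flows of diffeomorphisms}, Int. J. Comput. Vision 61 (2005), 139--157.

\bibitem[BMW25]{BMW25}
M.~Bauer, C.~Maor and B.~Wirth, \emph{Completeness of reparametrization-invariant Sobolev metrics on the space of surfaces}, arXiv:2512.01566.

\bibitem[BV17]{BV17}
M.~Bruveris and F.-X. Vialard, \emph{On completeness of groups of diffeomorphisms}, J. Eur. Math. Soc. 19 (2017), 1507--1544; arXiv:1403.2089.

\bibitem[CL55]{CL55}
E.~A. Coddington and N.~Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.

\bibitem[DHM26]{DHM26}
T.~D. Drivas, P.~Heslin and G.~Misio{\l}ek, \emph{Distance geometry and a hydrodynamical Hopf--Rinow criterion}, arXiv:2610.03926.

\bibitem[Eke78]{Eke78}
I.~Ekeland, \emph{The Hopf--Rinow theorem in infinite dimension}, J. Differential Geom. 13 (1978), 287--301.

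\bibitem[EM70]{EM70}
D.~G. Ebin and J.~Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. 92 (1970), 102--163.

\bibitem[GR15]{GR15}
F.~Gay-Balmaz and T.~S. Ratiu, \emph{The geometry of the universal Teichm\"uller space and the Euler--Weil--Petersson equation}, Adv. Math. 279 (2015), 717--778.

\bibitem[Gro65]{Gro65}
N.~Grossman, \emph{Hilbert manifolds without epiconjugate points}, Proc. Amer. Math. Soc. 16 (1965), 1365--1371.

\bibitem[IKT13]{IKT13}
H.~Inci, T.~Kappeler and P.~Topalov, \emph{On the regularity of the composition of diffeomorphisms}, Mem. Amer. Math. Soc. 226 (2013), no.~1062.

\bibitem[Kli95]{Kli95}
W.~Klingenberg, \emph{Riemannian Geometry}, 2nd ed., de Gruyter, 1995.

\bibitem[Lan99]{Lan99}
S.~Lang, \emph{Fundamentals of Differential Geometry}, Springer, 1999.

\bibitem[Mai26]{Mai26}
L.~Maier, \emph{On conformal flexibility of completeness and minimizing geodesics on Hilbert manifolds}, arXiv:2607.24508.

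\bibitem[MP10]{MP10}
G.~Misio{\l}ek and S.~C. Preston, \emph{Fredholm properties of Riemannian exponential maps on diffeomorphism groups}, Invent. Math. 179 (2010), 191--227.

\bibitem[Pol01]{Pol01}
B.~T. Polyak, \emph{Convexity of nonlinear image of a small ball with applications to optimization}, Set-Valued Anal. 9 (2001), 159--168.

\bibitem[Tro98]{Tro98}
A.~Trouv\'e, \emph{Diffeomorphisms groups and pattern matching in image analysis}, Int. J. Comput. Vision 28 (1998), 213--221.

\bibitem[You10]{You10}
L.~Younes, \emph{Shapes and Diffeomorphisms}, Springer, 2010.

\end{thebibliography}

\end{document}
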